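\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\te}{\otimes}
\newcommand{\be}{\mathbf{e}}
\newcommand{\st}{\mathrm{s}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Effective divisors in higher dimension]{Effective divisors on Hilbert schemes of points in every dimension}
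\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C05. Secondary: 14C20, 14E30, 14M25}

\begin{abstract}
We study the effective cone of the Hilbert scheme of $n$ points on a smooth projective variety $X$ of any dimension $d$, for large $n$. For line bundles on the main component we determine the edge of the cone asymptotically. Its slope in the direction of a big line bundle $L$ is asymptotic to $(d!\,n/\vol L)^{1/d}$, and interpolation divisors attain this. The full cone of divisors on the curvilinear locus follows a different law. If $X$ is ruled, for instance if $X=\P^d$, its slope is asymptotic to $(c_d\,n/\vol L)^{1/d}$, where $c_d$ depends only on $d$ and $2^{d-1}\leq c_d\leq \min(d!,2^{d+2})$. The same two bounds hold for every $X$. The lower bound comes from random initial forms, and the upper bound from the quantum Lov\'asz local lemma.
\end{abstract}

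\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d\geq 2$, and let $X^{[n]}$ be its Hilbert scheme of $n$ points. The birational study of $X^{[n]}$ begins with the question of which divisor classes are effective.

For the plane, Huizenga \cite{H} answered this question for all $n$, building on \cite{ABCH}. One edge of the effective cone is the divisor $\Delta$ of nonreduced schemes. The other consists of the schemes that fail to impose independent conditions on a suitable vector bundle, and has slope $\sqrt{2n}+O(1)$. The result has been extended to moduli spaces of sheaves on the plane \cite{CHW,LZ}, and there are partial results for the quadric \cite{R} and other toric surfaces \cite{C}. For $d\geq 3$ the work we know of concerns very few points, as in \cite{M}, where the Hilbert scheme is still smooth. Here we treat all $d$ and all $X$, with $n$ large.

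\subsection{Two effective cones}
For $d\geq 3$ and large $n$ the Hilbert scheme is singular and reducible, and there are two natural substitutes for it. The \emph{main component} $M_n$ is the closure of the locus of reduced schemes. The \emph{curvilinear locus} $U_n\subset M_n$ is a smooth open subset.

A vector bundle $E$ on $X$ gives a tautological bundle $E^{[n]}$ with fiber $H^0(E|_Z)$ at $Z$. A line bundle $L$ gives a line bundle $L^{(n)}$, which is pulled back from the symmetric product. With $-\Delta/2=\det\OO^{[n]}$, we have
\[
\det E^{[n]}=(\det E)^{(n)}-\rk(E)\frac{\Delta}{2}.
\]
If $n$ general points impose independent conditions on $H^0(E)$, then the determinant of the evaluation map on $n\rk(E)$ general sections is a nonzero section of this line bundle on $M_n$. We call its zero locus an \emph{interpolation divisor}.

For a big line bundle $L$, define the slopes
\begin{align*}
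\lambda_n(L)&=\inf\{a/m: aL^{(n)}-m\Delta/2 \textrm{ has a nonzero section on } M_n\},\\
\mu_n(L)&=\inf\{a/m: aL^{(n)}-m\Delta/2 \textrm{ has a nonzero section on } U_n\},
\end{align*}
where $a,m$ are positive integers. Then $\mu_n\leq\lambda_n$, with equality for surfaces. On $\P^d$ we write $H$ both for the hyperplane class and for $H^{(n)}$. In that case the closed effective cone of $U_n$ is spanned by $\Delta$ and $\mu_n(H)H-\frac12\Delta$.

\subsection{Line bundles on the main component}
Our first result shows that on $M_n$, interpolation divisors asymptotically give the edge of the cone on every variety.

\begin{theorem}\label{mainCartier}
For every $X$ and every big line bundle $L$,
\[
\lambda_n(L)\sim\left(\frac{d!\,n}{\vol L}\right)^{1/d}\qquad (n\to\infty).
\]
This slope is asymptotically attained by the interpolation divisors of multiples of $L$. If $X=\P^d$ and $\binom{r+d-1}{d}<n\leq\binom{r+d}{d}$ with $r\geq1$, then $r-1<\lambda_n(H)\leq r$, and $\lambda_n(H)=r$ when $n=\binom{r+d}{d}$.
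\end{theorem}

\subsection{The full effective cone}
The closure of a divisor on $U_n$ need not be Cartier, and the slope $\mu_n$ is harder to control. Fixing $n-1$ of the points gives a divisor on $X$ with $n-1$ general multiple points. For ample $L$ and large $n$, the maximality of multipoint Seshadri constants \cite{O} then yields $\mu_n^d\vol L\geq n-1$, and this argument can give no more. Interpolation gives $\mu_n^d\vol L\leq (d!+o(1))n$. We close the gap between $1$ and $d!$ to a factor of at most $8$, in all dimensions at once.

\begin{theorem}\label{mainWeil}
For each $d\geq2$ there is a constant $c_d$ with
\[
2^{d-1}\leq c_d\leq\min(d!,2^{d+2})
\]
which has the following properties.
\begin{enumerate}
\item If $X$ is birational to a product $Y\times\P^1$, in particular if $X$ is rational, then for every big $L$
\[
\mu_n(L)\sim\left(\frac{c_d\,n}{\vol L}\right)^{1/d}\qquad(n\to\infty).
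\]
\item For every $X$ and every big $L$,
\[
c_d\leq\liminf_{n\to\infty}\frac{\mu_n(L)^d\vol L}{n}\leq\limsup_{n\to\infty}\frac{\mu_n(L)^d\vol L}{n}\leq\min(d!,2^{d+2}).
\]
\end{enumerate}
\end{theorem}

For $d=2$ the bounds coincide and agree with \cite{H}. For $d=3$ they read $4\leq c_3\leq6$. In general they determine the slope up to a factor $8^{1/d}$, so that in high dimension $\mu_n$ is close to $2(n/\vol L)^{1/d}$. Comparing the two theorems shows that the cones eventually separate.

\begin{corollary}\label{gapCor}
If $d\geq6$, then $\liminf\lambda_n(L)/\mu_n(L)\geq(d!/2^{d+2})^{1/d}>1$ for every $X$ and every big $L$. In particular, for $X=\P^d$ and $n$ large, no interpolation divisor spans an edge of the effective cone of $U_n$.
\end{corollary}

The lower bound for the ratio grows like $d/2e$.

\subsection{Forms vanishing on diagonals}
Effective divisors on $U_n$ correspond to sections on $X^n$ vanishing to high order along the diagonals. We use Okounkov bodies \cite{LM} to replace these by Laurent polynomials with exponents in a convex set. The number of points that a convex set can carry is subadditive under cutting, which produces the constant $c_d$ and also proves Theorem \ref{mainCartier}. The cutting is in the spirit of Dumnicki's method for fat points \cite{D}.

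The central step is the inequality $c_d\geq2^{d-1}$. The closest earlier argument is due to Cavey \cite{C}. He shows, for a symmetric or alternating polynomial in $n$ points of the plane, that the trailing coefficient in the first coordinate still vanishes on the diagonals to a controlled order. That coefficient is no longer symmetric, so the argument cannot be repeated. We take initial forms with respect to random weights, which restores the symmetry on average and allows us to remove the coordinates one at a time.

The divisors giving $c_d\leq2^{d+2}$ come from a dimension count. It is an instance of the quantum Lov\'asz local lemma of Ambainis, Kempe and Sattath \cite{AKS}, with the constant of \cite{SMLM}.

\subsection{Further work}
We do not determine $c_d$ for any $d\geq3$, and we do not know whether $c_d<d!$ for $d=3,4,5$. It also remains open whether part (1) of Theorem \ref{mainWeil} holds for varieties of dimension at least three that are not ruled.

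\section{Preliminaries}

In this section we translate the two cones into vanishing conditions on $X^n$, and recall the facts about degenerations that we need. We write line bundles additively. For a convex set $P\subset\R^d$, we denote by $|P|$ its Euclidean volume multiplied by $d!$.

\subsection{Forms}
For $T\subset\{1,\dots,n\}$, let $\Delta_T\subset X^n$ be the locus where the points indexed by $T$ coincide. List the monomials in $d$ variables by increasing degree, and let $w(k)$ be the sum of the degrees of the first $k$ of them.

\begin{definition}
A \emph{form of type $(a,m)$} for $L$ on $n$ points is a nonzero element $f\in H^0(aL)^{\te n}$ vanishing to order at least $m$ along each diagonal $\Delta_{ij}$. It is \emph{strict} if it vanishes to order at least $m\,w(|T|)$ along each $\Delta_T$.
\end{definition}

No symmetry is assumed. The $k$th power of a form has type $(ka,km)$. Giving general values to some of the points produces a form on the remaining ones. Both operations preserve strictness.

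\begin{lemma}\label{formLemma}
\begin{enumerate}
\item The slope $\mu_n(L)$ is the infimum of $a/m$ over all forms of type $(a,m)$ on $n$ points.
\item A nonzero section of $aL^{(n)}-m\Delta/2$ on $M_n$ gives a strict form of type $(a,m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Discard from $U_n$ and from $X^n$ the loci where the support has at most $n-2$ points. These have codimension at least two. What remains of $U_n$ is the quotient by $S_n$ of the blowup of what remains of $X^n$ along the diagonals. Under the quotient map, $L^{(n)}$ pulls back to $L^{\boxtimes n}$ and $\Delta/2$ to the exceptional divisor. Thus a section of $aL^{(n)}-m\Delta/2$ pulls back to a form of type $(a,m)$. Conversely, the norm of such a form is a nonzero section of $n!(aL^{(n)}-m\Delta/2)$.

(2) Let $f$ be the form given by the section, and fix $T$ with $|T|=k$. Choose $p\in X$, local analytic coordinates centered at $p$, and distinct points $y_j\neq p$ for $j\notin T$. Let $\mathcal A$ be the set of the first $k$ monomials, and let $V=\det(x_i^\alpha)_{i\in T,\,\alpha\in\mathcal A}$. This polynomial is homogeneous of degree $w(k)$.

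Take a $k$-tuple $z$ with $V(z)\neq0$. As $\tau\to0$, the scheme $\tau z$ tends to the scheme $Z_0$ cut out by the top-degree parts of the polynomials vanishing on $z$. The set $\mathcal A$ is a basis for the functions on $z$, and it contains all monomials of less than its top degree. So each polynomial agrees on $z$ with a combination of members of $\mathcal A$ of no larger degree. It follows that $\mathcal A$ is a basis of $\OO_{Z_0}$.

Together with the characteristic functions of the $y_j$, it therefore gives a frame of $\OO^{[n]}$ near $Z_0\cup\{y_j\}$. The associated generator of $\det\OO^{[n]}$ pulls back to $V$. Hence $f(\tau z,y)/V(\tau z)^m$ is bounded as $\tau\to0$, that is, $f(\tau z,y)=O(\tau^{m w(k)})$. Since $p$, $y$ and $z$ are general, $f$ vanishes to order $m\,w(k)$ along $\Delta_T$.
\end{proof}

For rational $t>0$, let $N(L,t)$ be the supremum of the $n$ for which there is a form of type $(tm,m)$ on $n$ points for some $m$. Define $N^\st(L,t)$ in the same way using strict forms. We always allow $n=0$. By taking powers and multiplying by sections of multiples of $L$, we get
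\begin{equation}\label{translate}
\begin{gathered}
\mu_n(L)<t\ \Longrightarrow\ n\leq N(L,t)\ \Longrightarrow\ \mu_n(L)\leq t,\\
\lambda_n(L)<t\ \Longrightarrow\ n\leq N^\st(L,t).
\end{gathered}
\end{equation}
Also $N(qL,t)=N(L,qt)$. Since orders of vanishing are computed at generic points, $N(L,t)$ is unchanged by pullback along birational morphisms.

\subsection{Forms on convex sets}
Let $P\subset\R^d$ be bounded and convex. A \emph{form of order $m$ on $P$} is a nonzero Laurent polynomial in $x_1,\dots,x_n\in(\C^*)^d$ which vanishes to order at least $m$ along each $\Delta_{ij}$, and whose exponents $(\alpha_1,\dots,\alpha_n)$ satisfy $\alpha_i\in mP$ for all $i$. Strictness is defined as before.

Let $N(P)$ and $N^\st(P)$ be the suprema of the possible $n$, for arbitrary $m\geq1$. They are monotone in $P$. They are also invariant under rational translations, as one sees by taking a power and multiplying by a monomial. If $\Sigma$ is the standard simplex, then $N(H,t)=N(t\Sigma)$ and $N^\st(H,t)=N^\st(t\Sigma)$.

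\begin{remark}\label{initialRemark}
Give real weights to the coordinates, in such a way that all points indexed by $T$ receive the same vector of weights. Then the ideal of $\Delta_T$ is homogeneous, and so are its powers. Thus the sum of the terms of $f$ of highest (or lowest) weight vanishes along $\Delta_T$ to at least the same order as $f$. The same holds for the lowest terms of a power series when the weights are nonnegative.
\end{remark}

\subsection{Volumes and Okounkov bodies}
For big $L$ we have $h^0(aL)\sim a^d\vol(L)/d!$, and $\vol$ is homogeneous of degree $d$ and continuous on numerical classes \cite[\S2.2 and Example 11.4.7]{L}.

Choose local coordinates $x^{(1)},\dots,x^{(d)}$ at a point $p\in X$, and trivialize $L$ there. Each nonzero section of $aL$ has a lexicographically lowest exponent $\alpha$. The \emph{Okounkov body} $P(L)$ is the closed convex hull of all the points $\alpha/a$. It is compact, and $|P(L)|=\vol L$ by \cite[Theorem A]{LM}.

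\section{Random initial forms}

The goal of this section is to bound the number of points that a long box can carry.

\begin{theorem}\label{boxThm}
Let $A,C>0$ and put $\theta=A^2/(A+1)^3$. If there is a form on $n\geq 1$ points on the box $[0,A]^{d-1}\times[0,C]$, then
\[
(2\theta)^{d-1}(n-1)\leq d!\,\bigl(C+d^2A\sqrt n\bigr).
\]
\end{theorem}

The induction forces us to allow a different order of vanishing along each diagonal. Fix $m$. For a nonzero Laurent polynomial $f$ in $n$ points of $(\C^*)^k$, put
\[
\kappa_{ij}(f)=\min\left(1,\frac{\ord_{\Delta_{ij}}f}{m}\right)\qquad\textrm{and}\qquad S_k(f)=\sum_{i\neq j}\kappa_{ij}(f)^k,
\]
where the sum runs over ordered pairs.

Suppose that $k\geq2$. Write $x_i=(u_i,y_i)$ with $u_i\in\C^*$ and $y_i\in(\C^*)^{k-1}$, and assume that all exponents of the $u_i$ in $f$ lie in $[0,mA]$. Expand
\[
f=\sum_{b\in\mathcal B}u^{mb}g_b(y),\qquad \mathcal B\subset[0,A]^n,\quad g_b\neq0.
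\]

\begin{proposition}\label{stepProp}
For some $b\in\mathcal B$ we have
\[
S_{k-1}(g_b)\geq\frac{2\theta}{k}S_k(f)-2(k-1)An^{3/2}.
\]
\end{proposition}

We will choose $b$ at random. Let $\xi$ be uniformly distributed in $[0,1]^n$, and let $b(\xi)\in\mathcal B$ maximize $\langle\xi,b\rangle$. It is unique for almost all $\xi$. Define the \emph{loss}
\[
\ell_{ij}(\xi)=\bigl(\kappa_{ij}(f)-\kappa_{ij}(g_{b(\xi)})\bigr)_+.
\]

\begin{lemma}\label{swapLemma}
Suppose $\xi_i<\xi_j$, and let $\xi'$ be obtained from $\xi$ by exchanging these two entries. For almost all such $\xi$,
\[
\ell_{ij}(\xi)+\ell_{ij}(\xi')\leq\bigl(b_i(\xi')-b_i(\xi)\bigr)+\bigl(b_j(\xi)-b_j(\xi')\bigr).
\]
\end{lemma}
\begin{proof}
Write $b=b(\xi)$ and $\ell=\ell_{ij}(\xi)$, and let $\be_1,\dots,\be_n$ be the standard basis. We claim that $b+\ell(\be_i-\be_j)$ lies in the convex hull of $\mathcal B$.

We may assume $\ell>0$. Let $o$ be the order of $g_b$ along $y_i=y_j$. Then $m\ell$ is an integer and $o+m\ell\leq\ord_{\Delta_{ij}}f$. Choose a partial derivative $\partial$ of order $o$ in the variables $y_i$ such that $\partial g_b$ does not vanish identically on $y_i=y_j$. Then
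\[
F=(\partial f)|_{y_i=y_j}=(u_i-u_j)^{m\ell}G
\]
for some Laurent polynomial $G$. The $u$-exponents of $F$ belong to $m\mathcal B$ and include $mb$, so $mb$ is the $\xi$-maximal one.

The Newton polytope of $F$ in the $u$-variables is the Minkowski sum of that of $G$ and the segment from $m\ell\be_i$ to $m\ell\be_j$. As $\xi_j>\xi_i$, the point $mb-m\ell\be_j$ lies in the Newton polytope of $G$. Hence $mb-m\ell\be_j+m\ell\be_i$ lies in that of $F$, and the claim follows.

Applying the claim to $\xi$, and to $\xi'$ with $i$ and $j$ exchanged, we find
\begin{align*}
\langle\xi',b(\xi')\rangle&\geq\langle\xi',b(\xi)\rangle+(\xi_j-\xi_i)\ell_{ij}(\xi),\\
\langle\xi,b(\xi)\rangle&\geq\langle\xi,b(\xi')\rangle+(\xi_j-\xi_i)\ell_{ij}(\xi').
\end{align*}
Add these inequalities and use $\xi'-\xi=(\xi_j-\xi_i)(\be_i-\be_j)$.
\end{proof}

The next lemma says that $b_i$ depends only weakly on $\xi_j$ for most $j$. It is the orthogonality behind the Efron--Stein inequality \cite{ES}. Put
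\[
\beta_i(s)=\E[b_i\mid\xi_i=s],\qquad\rho_{ij}(s,s')=\E[b_i\mid\xi_i=s,\ \xi_j=s']-\beta_i(s).
\]

\begin{lemma}\label{besselLemma}
Each $\beta_i$ is nondecreasing with values in $[0,A]$, and $\sum_{i\neq j}\|\rho_{ij}\|_1\leq An^{3/2}$.
\end{lemma}
\begin{proof}
For any $\xi,\eta$ we have $\langle\xi-\eta,b(\xi)-b(\eta)\rangle\geq0$. Thus $b_i$ is nondecreasing in $\xi_i$, and so is $\beta_i$.

Fix $i$. Given $\xi_i$, the random variables $\rho_{ij}(\xi_i,\xi_j)$ with $j\neq i$ are independent and have mean zero. They are therefore pairwise orthogonal, and $\E[b_i\rho_{ij}]=\|\rho_{ij}\|_2^2$. Bessel's inequality gives $\sum_j\|\rho_{ij}\|_2^2\leq\|b_i\|_2^2\leq A^2$. By the Cauchy--Schwarz inequality, $\sum_j\|\rho_{ij}\|_1\leq A\sqrt n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stepProp}]
Fix $i\neq j$ and write $\kappa=\kappa_{ij}(f)$. The function $\varphi(v)=(\kappa-v)_+^{k-1}$ is convex, nonincreasing and $(k-1)$-Lipschitz on $[0,\infty)$. We have $\kappa_{ij}(g_{b(\xi)})^{k-1}\geq\varphi(\ell_{ij}(\xi))$.

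Let $\gamma=(\beta_i+\beta_j)/2$, and condition on $(\xi_i,\xi_j)=(s,s')$ with $s<s'$. By Lemma \ref{swapLemma}, the conditional expectation of $\frac12(\ell_{ij}(\xi)+\ell_{ij}(\xi'))$ is at most
\[
\gamma(s')-\gamma(s)+\tfrac12\bigl(|\rho_{ij}(s,s')|+|\rho_{ij}(s',s)|+|\rho_{ji}(s,s')|+|\rho_{ji}(s',s)|\bigr).
\]
The exchange $\xi\mapsto\xi'$ preserves the measure. So Jensen's inequality and the Lipschitz bound give
\begin{equation}\label{jensen}
\E\,\varphi(\ell_{ij})\geq2\iint_{s<s'}\varphi\bigl(\gamma(s')-\gamma(s)\bigr)\,ds\,ds'-(k-1)\bigl(\|\rho_{ij}\|_1+\|\rho_{ji}\|_1\bigr).
\end{equation}
Since $\gamma$ takes values in $[0,A]$, for $0<\tau<1$ we have
\[
\int_0^{1-\tau}\bigl(\gamma(s+\tau)-\gamma(s)\bigr)\,ds=\int_{1-\tau}^1\gamma-\int_0^\tau\gamma\leq A\tau.
\]
Apply Jensen's inequality again, with $\tau=s'-s$ fixed, and then substitute $v=A\tau/(1-\tau)$. The first term on the right of \eqref{jensen} is at least
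\[
2\int_0^1(1-\tau)\,\varphi\Bigl(\frac{A\tau}{1-\tau}\Bigr)d\tau=2\int_0^\kappa\frac{A^2}{(A+v)^3}(\kappa-v)^{k-1}\,dv\geq\frac{2\theta}{k}\kappa^k.
\]
Summing over $i\neq j$ and using Lemma \ref{besselLemma}, we see that the expectation of $S_{k-1}(g_{b(\xi)})$ satisfies the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boxThm}]
A form $f$ of order $m$ has $S_d(f)=n(n-1)$. Apply Proposition \ref{stepProp} for $k=d,d-1,\dots,2$, noting that $2\theta/k\leq1$. We obtain a nonzero polynomial $g$ in $n$ points $u_i\in\C^*$, of degree at most $mC$ in each of them, with
\[
S_1(g)\geq\frac{(2\theta)^{d-1}}{d!}\,n(n-1)-d^2An^{3/2}.
\]
But $g$ is divisible by $\prod_{i<j}(u_i-u_j)^{m\kappa_{ij}(g)}$. Hence $\sum_j\kappa_{ij}(g)\leq C$ for each $i$, and $S_1(g)\leq nC$.
\end{proof}

In particular, $N(P)$ is finite for every bounded convex set $P$. Define the \emph{densities}
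\[
\nu=\inf_B\frac{N(B)}{|B|}\qquad\textrm{and}\qquad\nu^\st=\inf_B\frac{N^\st(B)}{|B|},
\]
where $B$ runs over the $d$-dimensional coordinate boxes with rational vertices.

\begin{corollary}\label{densityCor}
We have $\nu\leq2^{1-d}$.
\end{corollary}
\begin{proof}
Take $B=[0,A]^{d-1}\times[0,C]$, so that $|B|=d!A^{d-1}C$. Letting $C\to\infty$ in Theorem \ref{boxThm} gives $\nu\leq(2\theta A)^{1-d}$. Now let $A\to\infty$, so that $\theta A\to1$.
\end{proof}

\section{Cutting and degeneration}

We now show that the two densities control forms on every variety. Throughout, $t$ tends to infinity through rational values.

\subsection{Cutting convex sets}

\begin{lemma}\label{cutLemma}
Let $P$ be bounded and convex, let $h$ be an affine function on $\R^d$, and put $P_\pm=P\cap\{\pm h\geq0\}$. Then $N(P)\leq N(P_+)+N(P_-)$, and likewise for $N^\st$.
\end{lemma}
\begin{proof}
Let $f$ be a form of order $m$ on $P$, on $n$ points. Choose a subset $S\subset\{1,\dots,n\}$ and an exponent $\alpha$ of $f$ so that $\sum_{i\in S}h(\alpha_i/m)$ is as large as possible. Let $g$ be the sum of the terms of $f$ attaining the maximum for this $S$.

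Adding or removing an index cannot increase the sum. So every exponent $\alpha$ of $g$ has $\alpha_i\in mP_+$ for $i\in S$ and $\alpha_i\in mP_-$ for $i\notin S$. By Remark \ref{initialRemark}, $g$ retains the vanishing of $f$ along $\Delta_T$ whenever $T$ is contained in $S$ or in its complement. Giving general values to one group of points or the other, we obtain a form on $P_+$ on $|S|$ points and a form on $P_-$ on $n-|S|$ points. They are strict if $f$ is.
\end{proof}

\begin{proposition}\label{limitProp}
For every compact convex set $P$ we have $N(tP)\leq(\nu|P|+o(1))t^d$. For the standard simplex, $N(t\Sigma)=(\nu+o(1))t^d$. The same statements hold for $N^\st$ and $\nu^\st$.
\end{proposition}
\begin{proof}
Tile $\R^d$ by the translates of a rational box $B$, and cut $tP$ along the hyperplanes of this grid. By Lemma \ref{cutLemma}, $N(tP)$ is at most $N(B)$ times the number of tiles meeting $tP$. This number is $(|P|/|B|+o(1))t^d$. Taking the infimum over $B$ proves the first statement.

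A hyperplane cuts the unit cube $K$ into $\Sigma$ and a convex set $K'$. By the definition of $\nu$ and the first statement,
\[
\nu|K|t^d\leq N(tK)\leq N(t\Sigma)+N(tK')\leq N(t\Sigma)+(\nu|K'|+o(1))t^d.
\]
Since $|K|-|K'|=|\Sigma|=1$, the second statement follows. The strict case is identical.
\end{proof}

\subsection{Degenerating to Okounkov bodies}

\begin{proposition}\label{degenProp}
Let $L$ be a big line bundle on $X$.
\begin{enumerate}
\item We have $N(L,t)\leq(\nu\vol L+o(1))t^d$ and $N^\st(L,t)\leq(\nu^\st\vol L+o(1))t^d$. Both numbers are finite for all $t$.
\item If $D\subset X$ is a prime divisor, then
\[
N(L+D,t)\leq N(L,t)+\bigl(\nu\vol(L+D)-\nu\vol L+o(1)\bigr)t^d.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $L'=L$ in case (1) and $L'=L+D$ in case (2). In case (2), choose the point $p$ and the coordinates so that $D$ has local equation $x^{(1)}=0$. Let $f$ be a form of type $(a,m)$ for $L'$ on $n$ points, with $a=tm$.

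The space $H^0(aL')$ has a basis $\{s_\alpha\}$ in which $s_\alpha$ has lexicographically lowest term $x^\alpha$, for distinct exponents $\alpha\in aP(L')$. Write $f=\sum c_{\alpha_1\dots\alpha_n}s_{\alpha_1}\te\dots\te s_{\alpha_n}$. Let $\omega=(1,\epsilon,\dots,\epsilon^{d-1})$. For small $\epsilon>0$ and every $\alpha$ indexing the basis, $x^\alpha$ is the unique term of $s_\alpha$ of lowest $\omega$-weight, and
\[
0\leq\omega\cdot\alpha-\alpha^{(1)}<1.
\]
For $S\subset\{1,\dots,n\}$, give the weights $\omega$ to the points in $S$ and weight zero to the others. The lowest part of the expansion of $f$ at $(p,\dots,p)$ is
\[
f_S=\sum c_{\alpha_1\dots\alpha_n}\prod_{i\in S}x_i^{\alpha_i}\prod_{i\notin S}s_{\alpha_i}(x_i),
\]
where the sum is over those terms of $f$ that minimize $\sum_{i\in S}\omega\cdot\alpha_i$. It is nonzero. By Remark \ref{initialRemark}, it retains the vanishing of $f$ along $\Delta_T$ for $T$ contained in $S$ or in its complement.

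(1) Take $S=\{1,\dots,n\}$. Then $f_S$ is a form of order $m$ on $tP(L)$, and it is strict if $f$ is. Thus $N(L,t)\leq N(tP(L))$ and $N^\st(L,t)\leq N^\st(tP(L))$. Now apply Proposition \ref{limitProp}.

(2) Choose $S$ and a term of $f$ so as to maximize $\sum_{i\in S}(a-\omega\cdot\alpha_i)$. As in Lemma \ref{cutLemma}, every term of $f_S$ has $\omega\cdot\alpha_i\leq a$ for $i\in S$ and $\omega\cdot\alpha_i\geq a$ for $i\notin S$. Hence $\alpha_i^{(1)}\leq a$ for $i\in S$, while $s_{\alpha_i}$ vanishes to order at least $a$ along $D$ for $i\notin S$.

View $f_S$ as a polynomial in the points of $S$. Dividing a nonzero coefficient by the equation of $aD$ in each factor gives a form of type $(a,m)$ for $L$ on $n-|S|$ points. Applying a general linear functional to the coefficients gives a form on $|S|$ points on $tQ$, where $Q=P(L')\cap\{\alpha^{(1)}\leq1\}$. Therefore
\[
N(L',t)\leq N(L,t)+N(tQ).
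\]
Multiplication by the equation of $D$ shows that $P(L)+(1,0,\dots,0)$ is contained in $P(L')\cap\{\alpha^{(1)}\geq1\}$. So $|Q|\leq\vol L'-\vol L$, and we conclude by Proposition \ref{limitProp}.
\end{proof}

\section{Existence of forms}

In this section we construct forms by counting dimensions. Adding up the codimensions of all $\binom n2$ diagonal conditions would lose a factor of order $n$. The following lemma avoids this loss. It is a case of the quantum local lemma \cite{AKS,SMLM}, and we include its short proof.

\begin{lemma}\label{localLemma}
Let $W\neq0$ be a finite-dimensional vector space, and let $K\subset W\te W$ have codimension at most $p(\dim W)^2$. For $i<j$, let $K_{ij}\subset W^{\te n}$ be the subspace obtained by placing $K$ in the factors $i$ and $j$. If $4(n-1)p\leq1$, then $\bigcap_{i<j}K_{ij}\neq0$.
\end{lemma}
\begin{proof}
Let $V_j\subset W^{\te j}$ be the analogous intersection for $j$ factors, and put $v_j=\dim V_j/(\dim W)^j$. Thus $v_0=v_1=1$. The space $V_{j+1}$ is the intersection of $V_j\te W$ with the spaces $K_{i,j+1}$ for $i\leq j$.

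Forgetting the conditions that involve $i$ embeds $V_j\te W$ in $V_{j-1}\te W\te W$, where the last two factors are those numbered $i$ and $j+1$. There, the condition $K_{i,j+1}$ has codimension at most $p(\dim W)^2\dim V_{j-1}$. Therefore
\[
v_{j+1}\geq v_j-jp\,v_{j-1}.
\]
If $v_j\geq v_{j-1}/2$ and $j\leq n-1$, this gives $v_{j+1}\geq(1-2jp)v_j\geq v_j/2$. By induction, $v_n>0$.
\end{proof}

We apply the lemma with $W=H^0(aL)$ and $a=tm$, taking $K$ to be the space of sections on $X\times X$ that vanish to order $m$ along the diagonal.

\begin{proposition}\label{existProp}
For every big $L$ we have $N(L,t)\geq(2^{-d-2}\vol L-o(1))t^d$.
\end{proposition}
\begin{proof}
Choose a very ample line bundle $G$ such that $T_X\te G$ is globally generated. Then $d$ general sections give an injection of sheaves $\Omega_X\to G^{\oplus d}$. Filtering by the order of vanishing along the diagonal, we see that the codimension of $K$ is at most
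\[
\sum_{j<m}h^0\bigl(\Sym^j\Omega_X\te\OO(2aL)\bigr)\leq\binom{m+d-1}{d}h^0(2aL+mG).
\]
Fix $t$ and let $m\to\infty$ through multiples of its denominator. The right side, divided by $(\dim W)^2$, tends to
\[
p(t)=\frac{\vol(2tL+G)}{\vol(tL)^2}.
\]
By Lemma \ref{localLemma}, $N(L,t)\geq n$ whenever $4(n-1)p(t)<1$. By continuity of the volume, $p(t)\sim2^d/(t^d\vol L)$ as $t\to\infty$.
\end{proof}

On projective space the same argument gives a bound for each $n$.

\begin{proposition}\label{explicitProp}
For $X=\P^d$ and all $n\geq2$,
\[
1\leq\mu_n(H)\leq\Bigl(1-\sqrt{1-(4n-4)^{-1/d}}\Bigr)^{-1}.
\]
In particular $\mu_n(H)\to1$ if $d\to\infty$ and $\log n=o(d)$.
\end{proposition}
\begin{proof}
A hypersurface of degree $a$ has multiplicity at most $a$ at any point, which gives the lower bound.

Let $t\geq1$. By Pieri's rule, $W\te W$ is the sum of the irreducible representations of $\mathrm{GL}_{d+1}$ with partitions $(2a-j,j)$, for $0\leq j\leq a$. The highest weight vector $(z_0z_1'-z_1z_0')^j(z_0z_0')^{a-j}$ vanishes to order $j$ on the diagonal, so $K$ contains the summands with $j\geq m$. By Pieri's rule again, the remaining summands make up $\Sym^{2a-m+1}\C^{d+1}\te\Sym^{m-1}\C^{d+1}$. Its dimension, divided by $(\dim W)^2$, tends to $((2t-1)/t^2)^d$ as $m\to\infty$. Hence $\mu_n(H)\leq t$ whenever
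\begin{equation}\label{explicit}
4(n-1)\left(\frac{2t-1}{t^2}\right)^d<1.
\end{equation}
Solving for $t$ gives the upper bound.
\end{proof}

\section{The effective cones}

We now assemble the results of the previous three sections.

\subsection{The main component}

\begin{proof}[Proof of Theorem \ref{mainCartier}]
If $h^0(aL)\geq n$, then $n$ general points impose independent conditions on $H^0(aL)$. The interpolation divisor shows that $\lambda_n(L)\leq a$. This proves both upper bounds.

Next, let $f$ be a strict form of type $(a,m)$ on $n$ points of $\P^d$. Pick a monomial of $f$, and let $e_j$ be its total degree in the $j$th homogeneous coordinates of the $n$ points. Then $e_0+\dots+e_d=na$. Where all $n$ points equal the $j$th coordinate point, the order of $f$ is at most $na-e_j$. By strictness it is at least $m\,w(n)$. Summing over $j$ gives
\[
\frac am\geq\frac{d+1}{d}\cdot\frac{w(n)}{n}.
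\]
The monomials of degree at most $r$ have average degree $dr/(d+1)$. So the right side equals $r$ for $n=\binom{r+d}{d}$, and exceeds $r$ for all larger $n$. With Lemma \ref{formLemma}(2), this proves the assertions about $\P^d$.

It also shows that $N^\st(r\Sigma)\leq\binom{r+d}{d}$ for every positive integer $r$. Hence $\nu^\st\leq1/d!$ by Proposition \ref{limitProp}. For arbitrary $X$ and $L$, Proposition \ref{degenProp}(1) now gives
\[
N^\st(L,t)\leq\left(\frac{\vol L}{d!}+o(1)\right)t^d,
\]
and the asymptotic lower bound for $\lambda_n(L)$ follows from \eqref{translate}.
\end{proof}

\subsection{The curvilinear locus}

\begin{proof}[Proof of Theorem \ref{mainWeil}]
By Proposition \ref{limitProp}, on $\P^d$ we have $N(H,t)=(\nu+o(1))t^d$. Proposition \ref{existProp} shows that $\nu>0$, and we define $c_d=1/\nu$. Corollary \ref{densityCor} gives $c_d\geq2^{d-1}$.

In view of \eqref{translate}, the lower bound in (2) is Proposition \ref{degenProp}(1). The upper bound $2^{d+2}$ is Proposition \ref{existProp}, and the upper bound $d!$ follows from $\mu_n\leq\lambda_n$ and Theorem \ref{mainCartier}. Applying (2) to $\P^d$ gives $c_d\leq\min(d!,2^{d+2})$.

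To prove (1), call a big line bundle $L$ \emph{optimal} if $N(L,t)\sim\nu\vol(L)t^d$. We must show that all big line bundles on ruled varieties are optimal. Optimality is preserved by taking multiples, and is unaffected by birational pullback. If $L$ is big, $D$ is prime and $L+D$ is optimal, then $L$ is optimal by Proposition \ref{degenProp}.

Suppose $L'$ is an optimal line bundle on a smooth variety birational to $X$, and let $L$ be big on $X$. Pull both back to a common smooth model. By Kodaira's lemma, $qL'-L$ is linearly equivalent to an effective divisor for some $q>0$. Removing its components one at a time shows that $L$ is optimal. It is therefore enough to find one optimal line bundle in the birational class of $Y\times\P^1$.

Choose an irreducible hypersurface $D=\{F=0\}\subset\P^d$ birational to $Y$, and let $q$ be its degree. Let $R=\C[z_0,\dots,z_d]$. The associated graded ring for the $F$-adic filtration is $\gr R=(R/F)[u]$, with $u$ of degree $q$, and it has the same Hilbert function as $R$. Thus $\Gamma=\Proj(\gr R)$ is birational to $Y\times\P^1$, and $\OO_\Gamma(q)$ is an ample line bundle of degree $q^d$. Let $L'$ be its pullback to a resolution of $\Gamma$.

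Let $f\in(R_{qa})^{\te n}$ be a form of type $(a,m)$ for $qH$. Its lowest part for the tensor product of the $F$-adic filtrations is a nonzero element
\[
\bar f\in\bigl((\gr R)_{qa}\bigr)^{\te n}\subset H^0(aL')^{\te n}.
\]
At a smooth point of $D$ with $z_0\neq0$, take local coordinates on $\P^d$ with $x^{(1)}=F/z_0^q$. Replacing $x^{(1)}$ by $u/z_0^q$ and restricting the other coordinates to $D$ gives local coordinates on $\Gamma$. In these coordinates, $\bar f$ is the lowest part of $f$ when each $x_i^{(1)}$ has weight one and the other variables have weight zero. By Remark \ref{initialRemark}, $\bar f$ is a form of type $(a,m)$ for $L'$.

Hence $N(L',t)\geq N(qH,t)\sim\nu q^dt^d$. Since $\vol L'=q^d$, Proposition \ref{degenProp}(1) shows that $L'$ is optimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gapCor}]
Combine the two theorems, noting that $d!>2^{d+2}$ for $d\geq6$. On $\P^d$ every interpolation divisor is the zero locus of a section on $M_n$, so its slope is at least $\lambda_n(H)$.
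\end{proof}

\begin{remark}
The two cones can differ for moderate $n$. If $d\geq26$ and $n=\binom{d+2}{2}$, then \eqref{explicit} holds with $t=2$, and hence for some $t<2$. So the divisor of $n$ points lying on a quadric is extremal among the classes $aH-m\Delta/2$ with a section on $M_n$, but lies in the interior of the effective cone of $U_n$. For $d=26$ this means $378$ points.
\end{remark}

Table \ref{slopeTable} records the resulting constants in several dimensions.

\begin{table}[ht]
\caption{The limit of $\lambda_n/n^{1/d}$ on $\P^d$, and bounds for the limit $c_d^{1/d}$ of $\mu_n/n^{1/d}$, rounded to two decimals.}\label{slopeTable}
\begin{tabular}{lcccccccc}\toprule
$d$ & 2 & 3 & 4 & 5 & 6 & 10 & 20 & 100\\\midrule
$\lim\lambda_n/n^{1/d}$ & 1.41 & 1.82 & 2.21 & 2.61 & 2.99 & 4.53 & 8.30 & 37.99\\
upper bound for $c_d^{1/d}$ & 1.41 & 1.82 & 2.21 & 2.61 & 2.52 & 2.30 & 2.14 & 2.03\\
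lower bound for $c_d^{1/d}$ & 1.41 & 1.59 & 1.68 & 1.74 & 1.78 & 1.87 & 1.93 & 1.99\\\bottomrule
\end{tabular}
\end{table}

\end{document}
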